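\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SF}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}

\title{Ideals defining components of Springer fibers with any number of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schubert varieties are cut out by rank conditions, and Sabando-Alvarez and Precup have found similar equations for the components of two-row Springer fibers. We determine whether such a description exists for general type $A$ Springer fibers. The two-row equations say that certain polynomials in a matrix of power series vanish to a prescribed order. We call all equations of this kind contact equations. They include every rank condition built from the flag and from matrices commuting with the nilpotent.

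For every standard tableau we give explicit contact equations which, after saturation by one explicit polynomial, generate the prime ideal of the component. We then prove that the saturation cannot be avoided once there are three rows: there are two components such that every contact equation vanishing on the first vanishes on the second. For long rectangles with at least three rows, almost every component is inseparable in this sense from exponentially many others.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Fl_n(\C)=GL_n(\C)/B$ be the variety of complete flags in $\C^n$, with projection $\pi:GL_n(\C)\to\Fl_n(\C)$. The Springer fiber of a nilpotent matrix $N$ of Jordan type $\lambda$ is
\[
\SF_N=\{V_\bullet\in \Fl_n(\C)\mid N V_j\subseteq V_{j-1}\text{ for all } j\}.
\]
Its irreducible components $\SF_\sigma$ are indexed by the standard tableaux $\sigma$ of shape $\lambda$ \cite{Spa}. Each is defined as a closure, and it is a basic problem to find its equations.

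The model is Fulton's theorem that matrix Schubert varieties are defined by minors \cite{Ful}, which underlies the Gr\"obner geometry of Schubert polynomials \cite{KM}. Components of Springer fibers are cut out by rank conditions when $\lambda$ is a hook or has two rows or two columns \cite{Fung,Fre1}. For two rows, Sabando-Alvarez and Precup \cite{SAP} construct an explicit ideal with vanishing set $\pi^{-1}(\SF_\sigma)$ in $GL_n(\C)$. It led them to two conjectures on the class $[\SF_\sigma]$, since proved by Spink and Tewari \cite{ST}. They ask how far the picture extends to three or more rows, where noncrossing matchings give way to webs; see \cite{Cum} for two columns. This paper answers that question as far as defining equations are concerned.

Let $\cO=\C[[t]]$ and let $r$ be the number of rows of $\lambda$. Identify $\C^n$ with $\bigoplus_{a=1}^r\cO/t^{\lambda_a}$, so that $N$ is multiplication by $t$. The generic $n\times n$ matrix $\mathbf z$ then becomes an $r\times n$ matrix $Z(t)$ of truncated power series. A \emph{contact condition} requires
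\[
f(Z(t))\equiv 0 \pmod{t^c}
\]
for every way of extending the truncated series, where $f$ is an arbitrary polynomial with coefficients in $\cO$. A \emph{contact ideal} is an ideal of $\C[\mathbf z]$ generated by the equations of any collection of contact conditions (Definition~\ref{def.contact}). For two-row rectangles, the ideals of \cite{SAP} are contact ideals in which each $f$ is an entry or a $2\times2$ minor.

In Section~\ref{sec.ideals} we attach to any standard tableau $\sigma$ an ideal $\cJ_\sigma$, generated by the low-order coefficients of $rn$ explicit minors, and an explicit polynomial $g_\sigma$.

\begin{thmintro}\label{thm.1}
For every standard tableau $\sigma$, the prime ideal of the closure of $\pi^{-1}(\SF_\sigma)$ in the space of $n\times n$ matrices is $\cJ_\sigma:g_\sigma^\infty$.
\end{thmintro}

It is natural to try to remove the saturation by imposing more conditions, using further minors, web invariants or rank conditions. Our main result is that this is impossible. The \emph{word} of a tableau lists the rows containing $1,2,\dots,n$. Consider the tableaux of shape $(6,6,6)$ with words
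\begin{equation}\label{eq.words}
\sigma_0=112211113322223333,\qquad \tau_0=112231213231213233 .
\end{equation}

\begin{thmintro}\label{thm.2}
Let $\sigma$ be a standard tableau whose word contains $\sigma_0$ as a consecutive subword, and let $\tau$ be obtained by replacing that subword with $\tau_0$. Then every contact ideal that vanishes on $\pi^{-1}(\SF_\sigma)$ also vanishes on $\pi^{-1}(\SF_\tau)$.
\end{thmintro}

By a \emph{rank condition} we mean an upper bound on the rank of a map
\beg{equation}\label{eq.rank}
\Phi:\ V_{i_1}\oplus\cdots\oplus V_{i_l}\longrightarrow \C^n/V_{j_1}\oplus\cdots\oplus\C^n/V_{j_m},
\end{equation}
where $\Phi$ is a fixed block matrix, of any size, whose blocks commute with $N$. Examples are the conditions $N^kV_j\subseteq V_i$, upper bounds in dominance order on the Jordan type of $V_j/V_i$, and Schubert conditions relative to $N$-stable subspaces.

\begin{thmintro}\label{thm.3}
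\begin{enumerate}
\item If $\lambda$ contains $(6,6,6)$, then some component of $\SF_N$ is not cut out of $\SF_N$ by contact conditions and rank conditions, even set-theoretically.
\item Fix $r\geq3$. There is $\delta>0$ such that, for all but an exponentially small proportion (as $\ell\to\infty$) of the tableaux $\sigma$ of shape $(\ell^r)$, at least $2^{\delta\ell}$ components satisfy every contact condition and every rank condition that holds on $\SF_\sigma$.
\end{enumerate}
\end{thmintro}

So Fulton's theorem has no analogue for general Springer components, and the failure begins at exactly three rows. We do not find generators for the saturated ideal, and we do not address Springer's problem of expanding $[\SF_\sigma]$ in Schubert classes.

The proof of Theorem~\ref{thm.2} uses the fact that each letter of $\sigma_0$ is doubled. A contact condition on $\SF_{\sigma_0}$ therefore descends along $t\mapsto t^2$ to a component of shape $(3,3,3)$. We pull it back along $t\mapsto t(t-\theta)$ and let $\theta\to0$. The flags obtained in the limit are dense in $\SF_{\tau_0}$.

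Several ingredients come from earlier work. Theorem~\ref{thm.1} is a scheme-theoretic relative of Kamnitzer's description of open subsets of Mirkovi\'c--Vilonen cycles by valuations of minors \cite{Kam}; see also \cite{Dra}. The lattice configurations behind \eqref{eq.words} are those of the doubled hexagon web. Fontaine, Kamnitzer and Kuperberg \cite{FKK} used that web, and the triangles of Lemma~\ref{lem.triangles}, to separate the web basis from the Satake basis. The limit $\theta\to0$ is the fusion of cycles studied in \cite{BKK}. Closures that are not detected by inequalities are known for modules \cite{Rie} and for arcs \cite{Ish}, and the word ``contact'' is borrowed from \cite{ELM}. What is new is the descent argument, which handles all contact conditions at once.

Section~\ref{sec.back} fixes notation, and Section~\ref{sec.prelim} proves three preliminary lemmas. Section~\ref{sec.ideals} defines the ideals and reduces rank conditions to contact conditions. Theorem~\ref{thm.1} is proved in Section~\ref{sec.prime}, Theorem~\ref{thm.2} in Section~\ref{sec.vanish}, and Theorem~\ref{thm.3} in Section~\ref{sec.most}.

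\section{Notation and Background}\label{sec.back}

\subsection{Tableaux and components}
We identify a standard tableau with its word. The words that occur are the lattice words, those in which the content of every prefix is a partition. For $\sigma$ of shape $\lambda$, let $\mu^j$ be the shape occupied by the entries $1,\dots,n-j$, and let $k_j$ be the row containing $n+1-j$. Thus
\[
\mu^0=\lambda,\qquad \mu^j=\mu^{j-1}-\eps_{k_j},
\]
where $\eps_1,\dots,\eps_r$ are the standard basis vectors. Let $\SF_\sigma^\circ$ be the set of $V_\bullet\in\SF_N$ such that $N$ has Jordan type $\mu^j$ on $\C^n/V_j$ for all $j$. Put $d_\lambda=\sum_a(a-1)\lambda_a$.

\begin{theorem}[Spaltenstein \cite{Spa}]
Each $\SF^\circ_\sigma$ is locally closed and irreducible of dimension $d_\lambda$. The closures $\SF_\sigma$ are the distinct irreducible components of $\SF_N$.
\end{theorem}

Labeling by the Jordan types of the $V_j$ instead would replace $\sigma$ by its evacuation.

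\subsection{Flags as chains of lattices}
Write $t^\mu=\operatorname{diag}(t^{\mu_1},\dots,t^{\mu_r})$, and let $\val$ be the order of vanishing at $t=0$. We have $\C^n=\cO^r/L_0$ with $L_0=t^\lambda\cO^r$. Taking preimages identifies a flag $V_\bullet\in\SF_N$ with a chain of $\cO$-lattices
\[
L_0\subset L_1\subset\cdots\subset L_n=\cO^r .
\]
We call the Jordan type of $t$ on a finite length module its \emph{type}. The \emph{coordinate flag} $L_j=t^{\mu^j}\cO^r$ lies in $\SF^\circ_\sigma$.

If $\lambda=(\ell^r)$, then $GL_r(\cO)$ preserves each $\SF_\sigma$. So for any chain of rank $r$ lattices with steps of length one and $L_0=t^\ell L_n$, it makes sense to say that the chain lies in $\SF_\sigma$: choose any basis of $L_n$.

\section{Preliminary Lemmas}\label{sec.prelim}

\subsection{Replacing a subword}
The first lemma is a variant of Fresse's product decomposition \cite[Proposition 7.1]{Fre2}.

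\begin{lemma}\label{lem.replace}
Let $\sigma=upv$ be a lattice word, where $p$ is itself a lattice word, of content $\nu$ and length $m$. Let $p'$ be another lattice word of content $\nu$. Put $\tau=up'v$ and $i=|v|$. If $V_\bullet\in\SF^\circ_\tau$, then $V_{i+m}/V_i$ has type $\nu$ and the flag induced in it lies in $\SF_{p'}$. Replacing that flag by any flag of $\SF_p$ gives a point of $\SF_\sigma$.
\end{lemma}

\begin{proof}
Let $\mu$ be the content of $u$. Identify $W=\C^n/V_i$ with $\bigoplus_a\cO/t^{\mu_a+\nu_a}$ and put $W_0=t^\mu W$. Then $W_0$ has type $\nu$ and $W/W_0$ has type $\mu$. The flags in $W$ passing through $W_0$ contain a copy of $\SF_p\times\SF_u$. It has dimension $d_\nu+d_\mu=d_{\mu+\nu}$, so it is a component of the Springer fiber of $W$.

We claim that it is $\SF_{up}$. The sum of the $a$ largest parts of the type of a module is the largest dimension of a submodule with at most $a$ generators. Submodules and quotients of such a submodule also need at most $a$ generators. Hence, for a submodule $W'\subseteq W_0$, the type of $W/W'$ is dominated by $\mu$ plus the type of $W_0/W'$. Equality holds for the coordinate flag in $\SF_p^\circ\times\SF_u^\circ$. By semicontinuity it holds on a dense open subset, which proves the claim.

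Likewise $\SF_{p'}\times\SF_u=\SF_{up'}$, which gives the first assertion. Finally, extending a flag of $\SF^\circ_{up}$ by $V_1,\dots,V_i$ gives a flag of $\SF^\circ_\sigma$. The second assertion follows by taking closures.
\end{proof}

\subsection{Doubling}
Let $\rho^{(2)}$ be the word obtained by writing each letter of $\rho$ twice. For a chain $M_\bullet\in\SF_\rho$ define
\[
M^{(2)}_{2j}=\cO\cdot\{y(t^2)\mid y\in M_j\},\qquad M^{(2)}_{2j-1}=M^{(2)}_{2j-2}+tM^{(2)}_{2j}.
\]

\begin{lemma}\label{lem.double}
If $M_\bullet\in\SF_\rho$, then $M^{(2)}_\bullet\in\SF_{\rho^{(2)}}$.
\end{lemma}

\begin{proof}
Separate the even and odd powers of $t$. If $V_\bullet$ is the flag of $M_\bullet$, the new flag consists of the spaces $V_{j-1}\oplus tV_j$ and $V_j\oplus tV_j$. So doubling is a morphism of Springer fibers, and we may assume $M_\bullet\in\SF_\rho^\circ$. Then $\cO^r/M^{(2)}_{2j}$ has type $2\mu^j$. The type at step $2j-1$ lies between $2\mu^j$ and $2\mu^{j-1}$. These differ in only one row, so it is $2\mu^j+\eps_{k_j}$.
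\end{proof}

\subsection{A lemma on triangles}
For a basis $p_1,p_2,p_3$ of $\C^3$, let $H_j(p)$ be the span of the $p_i$ with $i\neq j$. The next lemma is the classical fact that two triangles have their vertices on three general lines and their sides through three general points.

\begin{lemma}\label{lem.triangles}
For general planes $\Pi_1,\Pi_2,\Pi_3$ and general lines $Q_1,Q_2,Q_3$ through the origin of $\C^3$, there are bases $p$ and $p'$ with $\Pi_i=\C p_i\oplus\C p_i'$ and $Q_j=H_j(p)\cap H_j(p')$.
\end{lemma}

\begin{proof}
These formulas define a rational map from pairs of triangles in $\mathbb P^2$ to tuples $(\Pi,Q)$. Both spaces have dimension $12$, so it suffices to find a point where the differential is injective. Take $p_i=\eps_i$ and $p'_i=Y\eps_i$, where
\[
Y=\begin{pmatrix}1&1&2\\2&1&1\\1&2&1\end{pmatrix},\qquad
Y^{-1}=\frac14\begin{pmatrix}-1&3&-1\\-1&-1&3\\3&-1&-1\end{pmatrix}.
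\]
With indices modulo $3$, row $j$ of $Y^{-1}$ shows that $Q_j$ is spanned by $\eps_{j+1}+3\eps_{j+2}$.

A vector in the kernel of the differential moves $p_i$ in a direction $\eta_ip_i'$. The plane $H_j(p)$ must still contain $Q_j$ to first order, so
\[
0=\eta_{j+1}Y_{j,j+1}+3\eta_{j+2}Y_{j,j+2}=\eta_{j+1}+6\eta_{j+2}.
\]
These three equations force $\eta=0$. Exchanging the two triangles exchanges $Y$ and $Y^{-1}$. The motion $\eta'$ of the second triangle thus satisfies $6\eta'_{j+1}+\eta'_{j+2}=0$, so $\eta'=0$ as well.
\end{proof}

\section{The ideals $\cJ_\sigma$ and $\cK_\sigma$}\label{sec.ideals}

\subsection{Contact ideals}
Use the basis $t^k\eps_a$ of $\C^n$, with $0\le k<\lambda_a$, and let $z_{a,j,k}$ be the corresponding coordinate of column $j$. The matrix $Z(t)$ has entries $z_{a,j}(t)=\sum_kz_{a,j,k}t^k$ and columns $z_j(t)$.

\begin{definition}\label{def.contact}
Let $f(x_1,\dots,x_n)$ be a polynomial over $\cO$ in $n$ vectors of length $r$, and let $c\geq 0$. The ideal $\cI(f,c)\subseteq\C[\mathbf z]$ is generated by the coefficients of $1,t,\dots,t^{c-1}$ in the series $f(Z(t)+U)$, where $U$ runs over all matrices with columns in $L_0$. A \emph{contact ideal} is a sum of such ideals. We write $\cK_\sigma$ for the largest contact ideal vanishing on $\pi^{-1}(\SF_\sigma)$.
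\end{definition}

The closure of $\pi^{-1}(V_\bullet)$ is $V_1\times\cdots\times V_n$. So for $V_\bullet\in\SF_N$, the ideal $\cI(f,c)$ vanishes on $\pi^{-1}(V_\bullet)$ exactly when
\begin{equation}\label{eq.contact}
f(L_1\times\cdots\times L_n)\subseteq t^c\cO .
\end{equation}
We then say that the flag \emph{satisfies} $(f,c)$. This is a closed condition.

\begin{ex}
Let $\lambda=(\ell,\ell)$, and use the notation of \cite[Section 4.1]{SAP}. The monomial generators there say that $t^{\ell-S_\sigma(j)}$ divides $z_j(t)$. Modulo these, the generator attached to columns $c_1<c_2$ and a cup with $\alpha$ cups above it is the coefficient of $t^{2\ell-S_\sigma(c_1)-S_\sigma(c_2)+\alpha}$ in $\det(z_{c_1}(t),z_{c_2}(t))$. The lower coefficients are supplied by the cups above. None of them depends on $U$, because $\alpha<S_\sigma(c_1)$. So this ideal is a contact ideal.
\end{ex}

\begin{prop}\label{prop.rank}
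On $\SF_N$, every rank condition is equivalent to a set of contact conditions.
\end{prop}

\begin{proof}
Lift each block of the map $\Phi$ in \eqref{eq.rank} to an $r\times r$ matrix over $\cO$. The cokernel of $\Phi$ is $\cO^{rm}/\Lambda$, where
\[
\Lambda=(L_{j_1}\oplus\cdots\oplus L_{j_m})+\Phi(L_{i_1}\oplus\cdots\oplus L_{i_l}).
\]
Its dimension is the least valuation of a determinant of $rm$ vectors of $\Lambda$. So the rank condition says that all these determinants lie in $t^c\cO$, for a fixed $c$.

Call an expression $u+o_1x_1+\dots+o_jx_j$, with $u\in L_0$ and $o_k\in\cO$, a \emph{$j$-form}. Build $rm$ vectors as in the definition of $\Lambda$, using arbitrary $j$-forms in place of elements of $L_j$, and let $f$ be their determinant. On $L_1\times\dots\times L_n$ a $j$-form takes values in $L_j$, so the rank condition implies each $(f,c)$. Conversely, if $x_1,\dots,x_n$ lift a basis adapted to $V_\bullet$, then every element of $L_j$ is the value of a $j$-form. So these conditions $(f,c)$ together imply the rank condition.
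\end{proof}

\subsection{The ideal of a tableau}
Put $Y_0=t^\lambda$, and obtain $Y_j$ from $Y_{j-1}$ by replacing column $k_j$ with $z_j(t)$. For an $r\times r$ matrix $Y$, let $\Delta_a(Y)$ be the minor on rows and columns $a,\dots,r$.

\begin{definition}
For $1\le a\le r$ and $1\le j\le n$, let $D_{a,j}$ be $\Delta_a$ of the matrix obtained from $Y_{j-1}$ by replacing column $a$ with $z_j(t)$. Put $d_{a,j}=\mu^j_a+\dots+\mu^j_r$. Writing $[t^k]$ for the coefficient of $t^k$, define
\[
\cJ_\sigma=\bigl\langle\,[t^k]D_{a,j}\mid k<d_{a,j}\,\bigr\rangle,\qquad
g_\sigma=\prod_{a,j}\,[t^{d_{a,j}}]\Delta_a(Y_j).
\]
\end{definition}

\begin{ex}
For $\sigma=1122$, the ideal $\cJ_\sigma$ is generated by $z_{1,1,0}$, $z_{2,1,0}$ and the two minors on adjacent columns of
\[
\begin{pmatrix}z_{1,1,1}&z_{1,2,0}&z_{1,3,0}\\ z_{2,1,1}&z_{2,2,0}&z_{2,3,0}\end{pmatrix}.
\]
The variable $z_{2,2,0}$ divides $g_\sigma$. Saturating adds the third minor and gives the ideal of \cite{SAP}.
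\end{ex}

\begin{lemma}\label{lem.JK}
We have $\cJ_\sigma\subseteq\cK_\sigma$.
\end{lemma}

\begin{proof}
For a flag in $\SF_\sigma^\circ$, and any lifts of the columns, $D_{a,j}$ is a minor of size $r-a+1$ of a matrix with columns in $L_j$. The elementary divisors of $L_j$ are the $t^{\mu^j_b}$. So the minor is divisible by the product of the $r-a+1$ smallest of them, which is $t^{d_{a,j}}$.
\end{proof}

\section{The saturation of $\cJ_\sigma$}\label{sec.prime}

Let $R_j$ be the polynomial ring on the first $j$ columns, modulo the generators of $\cJ_\sigma$ with second index at most $j$, and with the corresponding factors of $g_\sigma$ inverted. Thus $R_0=\C$ and $R_n=(\C[\mathbf z]/\cJ_\sigma)[g_\sigma^{-1}]$.

\begin{prop}\label{prop.prime}
Each $R_j$ is a localization of a polynomial ring over $R_{j-1}$ in $j-1+k_j$ variables. Moreover $Y_j=u\,t^{\mu^j}v$ with $u,v\in GL_r(R_j[[t]])$, where $u$ is upper unitriangular and $v$ is lower triangular.
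\end{prop}

\begin{proof}
The factorization holds for $j=0$. Suppose that $Y_{j-1}=ut^\mu v$ with $\mu=\mu^{j-1}$. Put $k=k_j$ and write $z_j(t)=ut^\mu y$, where $y$ is a vector of Laurent series. Replacing column $a$ of $Y_{j-1}$ by $z_j(t)$ replaces column $a$ of $v$ by $y$. By triangularity,
\begin{equation}\label{eq.D}
D_{a,j}=t^{\mu_a+\dots+\mu_r}\,y_a\prod_{b>a}v_{bb}.
\end{equation}
The $v_{bb}$ are units. So the new equations say that $y_a$ has at most a simple pole for $a\le k$, and no pole for $a>k$.

Put $\nu_a=\mu_a-1$ for $a\leq k$ and $\nu_a=\mu_a$ for $a>k$, so that $0\le\nu_a\le\lambda_a$. The equations become
\[
z_{a,j}(t)+\sum_{b>a}(u^{-1})_{ab}\,z_{b,j}(t)\equiv0\pmod{t^{\nu_a}} .
\]
For $a=r,r-1,\dots,1$ in turn, they eliminate the first $\nu_a$ coefficients of $z_{a,j}(t)$ and impose nothing else. There remain $n-|\nu|=j-1+k$ free variables. This proves the first assertion.

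Now work over $R_j$. Since $\Delta_k(Y_j)=D_{k,j}$, equation \eqref{eq.D} shows that $ty_k$ is a unit of $R_j[[t]]$. Let $v'$ be $v$ with column $k$ replaced by $y$, and put
\[
e=I+\sum_{a<k}(y_a/y_k)E_{ak},\qquad w=t^{\eps_k}e^{-1}v',
\]
where $E_{ak}$ is a matrix unit. Both $e$ and $w$ have entries in $R_j[[t]]$, and
\[
Y_j=ut^\mu v'=u\,(t^\mu et^{-\mu})\,t^{\mu^j}w .
\]
As $\mu$ is a partition, $t^\mu et^{-\mu}$ is upper unitriangular over $R_j[[t]]$. Hence $\Delta_a(Y_j)=t^{d_{a,j}}\Delta_a(w)$, and every $\Delta_a(w)$ is a unit. So $w$ is an upper unitriangular matrix times an invertible lower triangular matrix over $R_j[[t]]$. Since $\mu^j$ is a partition, the first factor can be moved to the left of $t^{\mu^j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.1}]
Consider the matrix whose column $j$ is column $k_j$ of $t^{\mu^j}$. It represents the coordinate flag and has $Y_j=t^{\mu^j}$, so $g_\sigma=1$ there. By Lemma~\ref{lem.JK}, $R_n\neq0$, and $\cJ_\sigma:g_\sigma^\infty$ vanishes on the irreducible variety $\pi^{-1}(\SF_\sigma)$. By Proposition~\ref{prop.prime} this ideal is prime, of dimension
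\[
\sum_j(j-1+k_j)=\binom{n+1}{2}+d_\lambda=\dim\pi^{-1}(\SF_\sigma).\qedhere
\]
\end{proof}

\section{The vanishing set of $\cK_\sigma$}\label{sec.vanish}

\subsection{Two families of chains}
Until Section~\ref{sec.general} all lattices have rank $3$. Given a basis $e_1,e_2,e_3$ of $\cO^3$, we write $\langle a,b,c\rangle$ for the lattice spanned by $t^ae_1,t^be_2,t^ce_3$. Let $\rho=121132233$, so that $\sigma_0=\rho^{(2)}$.

For a basis $p$ of $\C^3$ put $A_i=\C p_i+t\cO^3$ and $B_j=H_j(p)+t\cO^3$. A \emph{hexagon chain} is a chain $M_0\subset\dots\subset M_9$, with steps of length one, such that
\begin{equation}\label{eq.hex}
(M_0,M_1,M_3,M_4,M_6,M_7,M_9)=(t^3A_1,\ t^3B_2,\ t^2A_3,\ t^2B_1,\ tA_2,\ tB_3,\ A_1).
\end{equation}

\begin{lemma}\label{lem.hex}
Every hexagon chain lies in $\SF_\rho$.
\end{lemma}

\begin{proof}
In the basis $p_1,tp_2,tp_3$ of $A_1$, the lattices \eqref{eq.hex} are
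\[
\langle3,3,3\rangle,\ \langle3,3,2\rangle,\ \langle3,2,1\rangle,\ \langle3,1,1\rangle,\ \langle2,0,1\rangle,\ \langle1,0,1\rangle,\ \langle0,0,0\rangle .
\]
For $j=2,5,8$, the quotient $M_{j+1}/M_{j-1}$ is a plane killed by $t$, and $M_j$ is given by any line in it. For general lines, $M_9/M_j$ has type $(3,3,1)$, $(3,1)$ and $(1)$ respectively. Then $k_1\cdots k_9=332231121$, which is $\rho$ reversed. The remaining chains are limits of these.
\end{proof}

Next take planes $\Pi_i$ and lines $Q_j$ in $\C^3$, with $Q_j\not\subset\Pi_i$ for all $i,j$. Put
\[
D=t\cO^3,\qquad \bar A_i=t\Pi_i+t^2\cO^3,\qquad \bar B_j=Q_j+t\cO^3 .
\]
A \emph{star chain} $L_0\subset\dots\subset L_{18}$ has
\begin{equation}\label{eq.star}
(L_0,L_2,L_6,L_8,L_{12},L_{14},L_{18})=(t^6\bar A_1,\ t^6\bar B_2,\ t^4\bar A_3,\ t^4\bar B_1,\ t^2\bar A_2,\ t^2\bar B_3,\ \bar A_1).
\end{equation}
The successive quotients in \eqref{eq.star} alternate between $\cO/t^2$ and $(\cO/t^2)^2$. For $m=4,10,16$ we require $L_m/L_{m-2}$ to be a free rank one submodule of $L_{m+2}/L_{m-2}\cong(\cO/t^2)^2$. Finally $L_{2j-1}=L_{2j-2}+tL_{2j}$.

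\begin{lemma}\label{lem.star}
The star chains with $(\Pi,Q)$ general, taken with all choices of basis of $L_{18}$, form a dense subset of $\SF_{\tau_0}$.
\end{lemma}

\begin{proof}
Fix $\bar A_1$. A star chain is given by
\begin{itemize}
\item a lattice $D$ containing $\bar A_1$ with colength one;
\item planes $\bar A_2/tD$ and $\bar A_3/tD$ in $D/tD$, and three lines $\bar B_j/D$ in $t^{-1}D/D$;
\item three free rank one submodules of $(\cO/t^2)^2$.
\end{itemize}
Each of these nine choices has two parameters. The chain determines them all, since $L_1=t^6D$. So the star chains form an irreducible family of dimension $18=d_{(6,6,6)}$. It remains to compute the types of a general member.

In any basis with $e_2,e_3\in\Pi_1$ we have $L_{18}=\langle2,1,1\rangle$. Write $L_4=L_2+\cO\, t^5e$, where $e\in\cO^3$ and $e(0)\in\Pi_3\setminus\Pi_1$. For each of $L_1,\dots,L_6$ we choose such a basis, in which it becomes
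\[
\langle7,7,7\rangle,\ \langle6,7,7\rangle,\ \langle6,6,7\rangle,\ \langle5,6,7\rangle,\ \langle5,6,6\rangle,\ \langle5,5,6\rangle
\]
respectively. For $L_2$ take $e_1\in Q_2$. For $L_3,L_4,L_5$ take $e_1=e$ and $e_2\in\Pi_1\cap(Q_2+\C e(0))$. For $L_6$ take $e_1=e(0)$ and $e_2\in\Pi_1\cap\Pi_3$. So the types of $L_{18}/L_j$ for $j=1,\dots,6$ are
\[
(6,6,5),\ (6,6,4),\ (6,5,4),\ (6,5,3),\ (5,5,3),\ (5,4,3).
\]
The same computation with $Q_1,\Pi_2$ gives the types for $j=7,\dots,12$, with all parts lowered by $2$. For $j=13,\dots,17$ they are $(2,2,1)$, $(2,2)$, $(2,1)$, $(2)$, $(1)$. Hence $k_1\cdots k_{18}=332312\,132312\,132211$, which is $\tau_0$ reversed.
\end{proof}

\subsection{The containment for shape $(6,6,6)$}

\begin{prop}\label{prop.core}
Every contact condition satisfied on $\SF_{\sigma_0}$ is satisfied on $\SF_{\tau_0}$.
\end{prop}

\begin{proof}
The set of conditions satisfied on $\SF_{\sigma_0}$ is stable under $GL_3(\cO)$. By Lemma~\ref{lem.star} it therefore suffices to take a star chain $L_\bullet$ to which Lemma~\ref{lem.triangles} applies, and to verify all these conditions in one basis of $L_{18}$ of our choosing. Let $(f,c)$ be such a condition.

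\smallskip
\textbf{Step 1: We may assume that $f$ has constant coefficients.}
Write $f=\sum_it^ih_i$, with each $h_i$ defined over $\C$. For $\zeta\in\C^*$, the substitution $\phi:t\mapsto\zeta t$ preserves types, so it preserves $\SF_{\sigma_0}$. If $x$ lies in the product of the lattices of a chain in $\SF_{\sigma_0}$, then
\[
\sum_i\zeta^it^ih_i(x)=\phi\bigl(f(\phi^{-1}x)\bigr)\in t^c\cO .
\]
Modulo $t^c$ this is a polynomial identity in $\zeta$. So $(h_i,c-i)$ holds on $\SF_{\sigma_0}$ for each $i<c$, and these conditions together imply $(f,c)$.

\smallskip
\textbf{Step 2: Descent to $\SF_\rho$.}
Let $y=(y_j,y_j',y_j'')_{1\le j\le9}$ be a tuple of $27$ vectors. Define polynomials $f_i$ over $\C$ by
\begin{equation}\label{eq.expand}
f(y_1'+Ty_1'',\,y_1,\ \dots,\ y_9'+Ty_9'',\,y_9)=\sum_iT^if_i(y).
\end{equation}
Call $y$ \emph{adapted} to a sequence of modules $M_0,\dots,M_9$ if $y_j,y_j''\in M_j$ and $y_j'\in M_{j-1}$ for all $j$.

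Suppose that $y$ is adapted to $M_\bullet\in\SF_\rho$. Substitute $y(t^2)$ for $y$ and $\zeta t$ for $T$ in \eqref{eq.expand}. The arguments of $f$ then lie in the lattices of $M_\bullet^{(2)}$, which belongs to $\SF_{\sigma_0}$ by Lemma~\ref{lem.double}. Comparing powers of $\zeta$ gives $i+2\val f_i(y)\geq c$. Thus
\begin{equation}\label{eq.descent}
\val f_i(y)\ \geq\ c_i:=\max\bigl(0,\lceil (c-i)/2\rceil\bigr)\quad\text{for all $y$ adapted to a chain in $\SF_\rho$.}
\end{equation}

\smallskip
\textbf{Step 3: A family of modules.}
Let $p,p'$ be the bases given by Lemma~\ref{lem.triangles}. Choose vectors $u_i\notin\Pi_i$, and $q_j,m_j,m_j'$ with $Q_j=\C q_j$, $H_j(p)=Q_j+\C m_j$ and $H_j(p')=Q_j+\C m_j'$. Put $R=\C[\theta,t]$ and $s=t(t-\theta)$. Define free submodules of $R^3$ by
\[
\mathsf A_i=R\,(t-\theta)p_i+R\,tp_i'+R\,su_i,\qquad
\mathsf B_j=R\,q_j+R\,(t-\theta)m_j+R\,tm_j',
\]
and set
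\[
(\cM_0,\cM_1,\cM_3,\cM_4,\cM_6,\cM_7,\cM_9)=(s^3\mathsf A_1,\ s^3\mathsf B_2,\ s^2\mathsf A_3,\ s^2\mathsf B_1,\ s\mathsf A_2,\ s\mathsf B_3,\ \mathsf A_1).
\]
At $\theta=0$ the generators of $\mathsf A_i$ and $\mathsf B_j$ become $\cO$-bases of $\bar A_i$ and $\bar B_j$. So these $\cM_j$ specialize to $t$-adically dense submodules of $L_{2j}$.

For $j=2,5,8$, choose $\gamma_j\in\cM_{j+1}$ whose specialization generates $L_{2j}/L_{2j-2}$, and put $\cM_j=\cM_{j-1}+R\gamma_j$. Then $\cM_j$ specializes densely to $L_{2j}$ for every $j$.

Since $sR^3\subseteq\mathsf A_1$, all the $\cM_j$ lie in $\mathsf A_1$. From now on we write vectors in the displayed basis of $\mathsf A_1$. Its specialization is our chosen basis of $L_{18}$.

Now fix $\theta\neq0$ and complete at $t=0$. Then $t-\theta$ is a unit, and $\mathsf A_i,\mathsf B_j$ become the lattices $A_i,B_j$ of the basis $p$. For $j=2,5,8$, the image of $\gamma_j$ lies on a line in $M_{j+1}/M_{j-1}$. So the $\cM_j$ map into the members of a hexagon chain. The same holds for the completion at $t=\theta$, with local parameter $t-\theta$ and basis $p'$.

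\smallskip
\textbf{Step 4: The limit.}
Let $y$ be adapted to $\cM_\bullet$, so that $f_i(y)\in R$. The coefficients of $f_i$ are constants, so \eqref{eq.descent} applies in either local parameter. By Lemma~\ref{lem.hex}, for each $\theta\neq0$ the polynomial $f_i(y)$ is divisible by $t^{c_i}$ and by $(t-\theta)^{c_i}$. Its remainder modulo the monic polynomial $s^{c_i}$ thus vanishes for all $\theta\ne0$, and hence identically. At $\theta=0$ this gives $f_i(y)\in t^{2c_i}\C[t]$.

Put $\theta=0$ and $T=t$ in \eqref{eq.expand}. The right side lies in $t^c\cO$, because $i+2c_i\geq c$. Since $L_{2j-1}=L_{2j-2}+tL_{2j}$, the arguments on the left range over a $t$-adically dense subset of $L_1\times\dots\times L_{18}$. This proves \eqref{eq.contact}.
\end{proof}

\subsection{The containment for arbitrary shapes}\label{sec.general}

\begin{proof}[Proof of Theorem~\ref{thm.2}]
Write $\sigma=u\sigma_0v$ and $i=|v|$, and let $(f,c)$ hold on $\SF_\sigma$. Take $L_\bullet\in\SF^\circ_\tau$ and $x\in L_1\times\dots\times L_n$. By Lemma~\ref{lem.replace}, $L_{i+18}/L_i$ has type $(6,6,6)$. So there is an $r\times r$ matrix $h$ over $\cO$ such that
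\[
L_{i+k}=h(M_k\oplus\cO^{r-3})\qquad(0\le k\le18),
\]
where $M_\bullet\in\SF_{\tau_0}$. Write $x_{i+k}=h(x_k',x_k'')$ for $1\le k\le 18$.

Hold fixed all the $x''_k$, and all the $x_j$ with $j\le i$ or $j>i+18$. Then $f$ becomes a polynomial $f'$ over $\cO$ in $x_1',\dots,x_{18}'$. By the last assertion of Lemma~\ref{lem.replace}, $(f',c)$ holds on $\SF_{\sigma_0}$. By Proposition~\ref{prop.core} it holds at $M_\bullet$, so $f(x)\in t^c\cO$. Hence $(f,c)$ holds on $\SF^\circ_\tau$, and therefore on its closure.
\end{proof}

\section{Consequences and a question}\label{sec.most}

\begin{proof}[Proof of Theorem~\ref{thm.3}]
By Proposition~\ref{prop.rank} it is enough to treat contact conditions. For (1), extend $\sigma_0$ to a tableau of shape $\lambda$ and apply Theorem~\ref{thm.2}.

For (2), cut a word of length $r\ell$ in the letters $1,\dots,r$ into $\lfloor r\ell/18\rfloor$ disjoint blocks of length $18$. In a uniformly random word, each block equals $\sigma_0$ with probability $r^{-18}$, independently. By Chernoff's bound there is $\delta>0$ such that the probability of having fewer than $\delta\ell$ such blocks is exponentially small in $\ell$. By the hook length formula, the probability that the word is a tableau of shape $(\ell^r)$ is
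\[
r^{-r\ell}\,(r\ell)!\prod_{a=0}^{r-1}\frac{a!}{(\ell+a)!},
\]
which decays only polynomially. So all but an exponentially small proportion of the tableaux $\sigma$ have at least $\delta\ell$ such blocks. Replacing any subset of these blocks by $\tau_0$ gives at least $2^{\delta\ell}$ distinct tableaux $\tau$. Applying Theorem~\ref{thm.2} one block at a time gives $\cK_\sigma\subseteq\cK_\tau$ for each of them.
\end{proof}

This also limits the method of \cite{SAP} for computing classes by multidegrees. Let $\sigma,\tau$ be as in Theorem~\ref{thm.2}. If a $B$-invariant contact ideal defines a subscheme of $\Fl_n(\C)$ of dimension $d_\lambda$ containing $\SF_\sigma$, then its class is $[\SF_\sigma]+[\SF_\tau]$ plus an effective class. It is never $[\SF_\sigma]$. On the other hand, $\cK_\sigma:g_\sigma^\infty$ is the prime ideal of Theorem~\ref{thm.1} for every $\sigma$, by Lemma~\ref{lem.JK}. So the excess always lies in the hypersurface $g_\sigma=0$.

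\begin{question}
Which components lie in the vanishing set of $\cK_\sigma$? For three rows, can they be read from the web of $\sigma$?
\end{question}

\end{document}
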